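\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Doubled reflection arrangements]{Doubled reflection arrangements, Procesi sheaves, and a problem of Haiman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\mathcal{A}$ be a hyperplane arrangement in a complex vector space $\mathfrak{h}$, and let $I$ be the ideal of the union of the subspaces $H\oplus H$, $H\in\mathcal{A}$. Haiman proved that for the braid arrangement the powers of $I$ equal its symbolic powers and are free over $\mathbb{C}[\mathfrak{h}]$. He asked whether this persists for free, Coxeter, or complex reflection arrangements. We show that for ordinary powers the answer is negative in all three classes. For an irreducible complex reflection arrangement, we prove that all symbolic powers are free exactly when the arrangement is Coxeter or has rank at most two. It follows that Coxeter arrangements are free of every order in the sense of Holm. Freeness is proved using quantizations in positive characteristic.
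\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\h$ be a complex vector space of dimension $n$ and let $\A$ be a finite set of linear hyperplanes in $\h$. For $H\in\A$, fix an equation $\alpha_H\in\h^*$. We write points of $\h\oplus\h$ as $(x,y)$ and put
$$R:=\C[\h]=\C[x]\ \subset\ S:=\C[\h\oplus\h]=\C[x,y].$$
The subspace $H\oplus H$ has the ideal $\p_H:=(\alpha_H(x),\alpha_H(y))$. This paper concerns the ideal of the union of these subspaces and its symbolic powers,
$$I:=\bigcap_{H\in\A}\p_H,\qquad I^{(m)}:=\bigcap_{H\in\A}\p_H^m.$$

For the braid arrangement, Haiman \cite{H1} showed that $I^m=I^{(m)}$ and that this ideal is a free $R$-module. This is the consequence of the polygraph theorem on which his proof of the $n!$ conjecture rests. In the first lecture of \cite{H2} he asked whether these two properties hold for all arrangements and, if not, whether they hold for free arrangements, for Coxeter arrangements, or for the arrangements of complex reflection groups.

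If $I^m$ is free, then it equals $I^{(m)}$, see Lemma \ref{Lem:basic}. So there are two separate questions: whether the symbolic powers are free, and whether they agree with the ordinary ones. Our main result answers the first question for every reflection arrangement.

\begin{Thm}\label{Thm:main}
Let $\A$ be the arrangement of a finite complex reflection group. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $I^{(m)}$ is a free $R$-module for all $m\geqslant 1$.
\item[(b)] $I$ and $I^{(2)}$ are free $R$-modules.
\item[(c)] Every irreducible factor of $\A$ is a Coxeter arrangement or has rank at most $2$.
\end{itemize}
\end{Thm}

When (c) fails, usually $I$ itself is not free. This happens, for instance, for the nine hyperplanes of $G(3,3,3)$.

The second question has a negative answer even for Coxeter arrangements.

\begin{Thm}\label{Thm:ordinary}
For the Coxeter arrangement of type $H_3$ we have $I^2\neq I^{(2)}$, and $I^2$ is not a free $R$-module.
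\end{Thm}

This arrangement belongs to each of the three classes named by Haiman. So neither of his properties holds throughout any of these classes, and Theorem \ref{Thm:main} says what remains true.

The real groups stand out because for them $\h\oplus\h$ is a symplectic representation. Accordingly, the positive part of Theorem \ref{Thm:main} is a special case of a result about $\h\oplus\h^*$.

\begin{Thm}\label{Thm:sympl}
Let $W\subset\operatorname{GL}(\h)$ be a finite complex reflection group in which every reflection has order $2$. Let $m$ be a conjugation invariant function from the set of reflections to $\Z_{\geqslant 0}$. Put $V:=\h\oplus\h^*$, and write $\p_s\subset\C[V]$ for the ideal of the fixed space of a reflection $s$. Then
$$J^{(m)}:=\bigcap_s\p_s^{m(s)}$$
is a free $\C[\h]$-module.
\end{Thm}

Let us compare this with earlier work. The case $W=S_n$ of Theorem \ref{Thm:sympl} is Haiman's theorem. For Weyl groups and constant $m$ the result is also known. Kivinen \cite{Ki} obtained freeness from the purity of equivalued affine Springer fibers \cite{GKM}, and it can be extracted from the work of Boixeda Alvarez and Losev \cite{BL} as well. Both papers derive freeness from affine Springer fibers, which do not exist for $H_3$, $H_4$ or the non-real groups. Our argument treats all groups and all invariant multiplicities at once.

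The theorems have a consequence for differential operators. Put $Q:=\prod_H\alpha_H$. Following Holm \cite{Ho}, consider the $R$-module
$$D^{(j)}(\A):=\Big\{\theta=\sum_{|\beta|=j}f_\beta\partial^\beta\ \Big|\ f_\beta\in R,\ \theta(QR)\subset QR\Big\}.$$
The arrangement is called {\it $j$-free} if this module is free. For $j=1$ this is the usual freeness, which holds for all reflection arrangements by a theorem of Terao, see \cite[Chapter 6]{OT}. Nakashima \cite{Na} proved that the classical Coxeter arrangements are $2$-free. Abe and Nakashima \cite{AN} showed that a free arrangement need not be $2$-free.

\begin{Thm}\label{Thm:diff}
Every Coxeter arrangement is $j$-free for all $j$. An irreducible reflection arrangement of rank at least $3$ that is not Coxeter, and is not the arrangement of $G(r,1,3)$ or $G_{31}$, fails to be $j$-free for some $j\leqslant 5$.
\end{Thm}

The link is a duality between $D^{(j)}(\A)$ and a graded piece of $I$. By the same duality, the examples of \cite{AN} give other free arrangements whose ideal $I$ is not free.

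Two points are not decided here. For $G(r,1,3)$ with $r\geqslant 3$ and for $G_{31}$ we show that $I^{(2)}$ is not free, but we do not determine whether $I$ is free. We also do not classify the Coxeter arrangements whose ordinary and symbolic powers agree.

The proof of Theorem \ref{Thm:sympl} runs as follows. We realize $J^{(m)}$ as the sections of a twisted Procesi sheaf on a terminalization $X$ of $V/W$. In large characteristic $p$, this sheaf is a direct summand of a deformation of $\Fr_*\Ocal_X$, after completing and taking several copies. This construction is due to Bezrukavnikov and Kaledin \cite{BK} for smooth $X$ and to Losev \cite{Lo} in general. Twisting $\Fr_*\Ocal_X$ by a divisor $B$ gives $\Fr_*\Ocal_X(pB)$, to which Serre vanishing applies. This device comes from the proof of \cite[Proposition 3.1]{BL}. Freeness then follows from a bound on the dimension of the zero fiber of $X\to\h/W$. The negative results are elementary. Freeness forces compatible functions on the subspaces $H\oplus H$ to extend to $\h\oplus\h$, and we write down functions that do not extend.

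Section \ref{S_doubled} contains general facts on doubled arrangements, including this extension property. Section \ref{S_Procesi} prepares the terminalization and the Procesi sheaf. Theorems \ref{Thm:main}, \ref{Thm:ordinary} and \ref{Thm:sympl} are proved in Section \ref{S_proofs}, and Theorem \ref{Thm:diff} in Section \ref{S_appl}.

\section{Doubled arrangements}\label{S_doubled}
Throughout this section $\A$ is an arbitrary arrangement. A subscript $j$ denotes the component of degree $j$ in $y$. Thus $S_j$ is a free $R$-module of finite rank, and $I^{(m)}$ is free if and only if every $I^{(m)}_j$ is.

\subsection{Basic properties}
A {\it flat} is an intersection of hyperplanes from $\A$. For a flat $U$, the hyperplanes containing $U$ define an arrangement $\A_U$ in $\h/U$.

\begin{Lem}\label{Lem:basic}
The following statements hold.
\begin{enumerate}
\item The $R$-module $I^{(m)}_j$ is reflexive. In particular, it is free if $n\leqslant 2$.
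\item The ideal $I^{(m)}$ of a product of arrangements is free if and only if the ideals of all factors are free.
\item If $I^{(m)}_j$ is free for $\A$, then it is free for $\A_U$.
\item If $I^m$ is free, then $I^m=I^{(m)}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The only associated prime of the $R$-module $S/\p_H^m$ is $(\alpha_H)$. Hence all associated primes of $S_j/I^{(m)}_j$ have height $1$, and $I_j^{(m)}$ is reflexive. This gives (1). The ideal of a product is the tensor product of the ideals of the factors, so (2) follows from the K\"unneth formula for $\operatorname{Tor}_1^R(\bullet,\C)$.

For (3), put $I':=\bigcap_{H\supset U}\p_H^m$. The $R$-modules $I'_j$ and $I^{(m)}_j$ agree near a general point of $U$. Since $I'$ is invariant under translations of $x$ by $U$, the module $I'_j$ is free near $0$. It is graded, so it is free. It contains as a direct summand the base change to $R$ of the module $I^{(m)}_j$ of $\A_U$, which is therefore free too.

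Finally, $(I^m)_j$ and $I^{(m)}_j$ agree at all primes of $R$ of height at most $1$. If the former is free, then both are reflexive, and (4) follows.
\end{proof}

\subsection{An extension property}
Fix $m$ and $j$. We call a family $(f_H)_{H\in\A}$ of elements of $S_j$ {\it compatible} if, for every flat $U$ of codimension $2$, there is $f_U\in S_j$ with $f_U\equiv f_H \bmod \p_H^m$ for all $H\supset U$.

\begin{Prop}\label{Prop:glue}
Suppose that $I^{(m)}_j$ is free. Then for every compatible family there is $f\in S_j$ with $f\equiv f_H\bmod\p_H^m$ for all $H\in\A$.
\end{Prop}
\begin{proof}
Define an $R$-module $C$ by the exact sequence
$$0\to S_j/I^{(m)}_j\to\bigoplus_H (S/\p_H^m)_j\to C\to 0.$$
Localize at a prime of height at least $3$. The first term has projective dimension at most $1$, so its depth is at least $2$. The second term has depth at least $1$. Hence $C$ has positive depth there. So all associated primes of $C$ have height at most $2$.

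Let $\q$ be a prime of height at most $2$. The summands with $\alpha_H\notin\q$ vanish at $\q$, and the remaining $\alpha_H$ span a space of dimension at most $2$. By compatibility, the class of $(f_H)$ is zero in $C_\q$. So this class is zero in $C$.
\end{proof}

\section{Terminalizations and Procesi sheaves}\label{S_Procesi}
Here $W,V,m$ are as in Theorem \ref{Thm:sympl}. Put $Y:=V/W$. Let $\alpha_s\in\h^*$ be an equation of the hyperplane of a reflection $s$, and let $f_1,\ldots,f_n$ be homogeneous generators of $\C[\h]^W$.

\subsection{The choice of a terminalization}
Let $V^\circ\subset V$ consist of the points whose stabilizer is trivial or is generated by one reflection. Its complement has codimension at least $4$. Let $\tilde V$ be the blow-up of $V^\circ$ along the disjoint subvarieties $V^s\cap V^\circ$, with exceptional divisors $E_s$. Consider the quotient map
$$\nu:\tilde V\to X^\circ:=\tilde V/W.$$
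The variety $Y^\circ:=V^\circ/W$ has transversal $A_1$ singularities, and $X^\circ$ is its unique crepant resolution.

Let $\tilde H_s\subset\tilde V$ be the strict transform of $\{\alpha_s=0\}$. There is an effective divisor $B$ on $X^\circ$ with $\nu^*B=\sum_s m(s)\tilde H_s$. The divisor of $\alpha_s$ on $\tilde V$ is $\tilde H_s+E_s$. Therefore $\nu^*\Ocal(B)\cong\Ocal(-\sum_s m(s)E_s)$, and we get an isomorphism of $\C[Y]$-modules
\begin{equation}\label{eq:J}
\Gamma(X^\circ,\nu_*\Ocal_{\tilde V}\otimes\Ocal(B))\cong J^{(m)}.
\end{equation}

\begin{Lem}\label{Lem:X}
There is a projective $\Q$-factorial terminalization $\rho:X\to Y$ such that $\rho^{-1}(Y^\circ)=X^\circ$, the complement of $X^\circ$ has codimension at least $2$, and the closure of $B$ is nef over $Y$.
\end{Lem}
\begin{proof}
A $\Q$-factorial terminalization exists by \cite{BCHM}. Its exceptional divisors correspond to the conjugacy classes of age $1$ in $W$, see \cite{IR}. For a symplectic representation the age is half the codimension of the fixed space, so these are the classes of reflections. Thus every such terminalization has the first two properties.

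Now run a $(K_X+\varepsilon B)$-minimal model program with scaling over $Y$, for a small $\varepsilon>0$. It terminates by \cite{BCHM}. We have $K_X=0$, and $B$ has degree $m(s)\geqslant 0$ on the contracted curves in $\nu(E_s)$. So each step is an isomorphism over $Y^\circ$, and hence is a flop. The output is the required variety.
\end{proof}

We fix this $X$ and denote the closure of $B$ by the same letter. The variety $X$ has symplectic singularities. It is terminal, so its singular locus has codimension at least $3$. The actions of $\C^\times$ that rescale $\h$ and $\h^*$ lift to $X$.

\subsection{The zero fiber}
The next bound is well known when $X$ is smooth.

\begin{Lem}\label{Lem:fiber}
The subvariety $\{f_1=\ldots=f_n=0\}$ of $X$ has dimension at most $n$.
\end{Lem}
\begin{proof}
Let $Z$ be an irreducible component. By \cite{Ka}, $X$ has finitely many symplectic leaves. One of them, say $\Sigma$, contains a dense open part of $Z$. It suffices to show that this part is isotropic in $\Sigma$.

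{\it Step 1}. Let $\pi:X'\to X$ be the functorial resolution. The symplectic form extends to a regular $2$-form $\omega'$ on $X'$. Choose an irreducible component $Z'$ of $\pi^{-1}(Z)$ that dominates $Z$. We claim that $\omega'$ restricts to zero on the smooth locus of $Z'$.

Let $\C^\times$ act on $V$ by $t.(x,y)=(tx,y)$, so that $t^*\omega'=t\omega'$. Take an equivariant projective resolution $Z''\to Z'$. It is proper over $\h^*/W\subset Y$, where the action is trivial. So every point of $Z''$ has a limit as $t\to\infty$, and one of the corresponding Bia{\l}ynicki-Birula cells is open. At a fixed point of that cell, $t^*$ has only nonpositive weights on the cotangent space. Hence $Z''$ carries no nonzero regular form of weight $1$, which proves the claim.

{\it Step 2}. The Poisson structure assigns a vector field $\xi_\eta$ to each local $1$-form $\eta$ on $X$. These vector fields span the tangent spaces of $\Sigma$. So, near a general point $z\in Z$, we can choose forms $\eta_i$ such that the $\xi_{\eta_i}$ are tangent to $Z$ and span $T_zZ$.

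Vector fields lift to the functorial resolution, see \cite[Corollary 4.7]{GKK}. The lift $\xi'_i$ of $\xi_{\eta_i}$ preserves $\pi^{-1}(Z)$, so it preserves the component $Z'$. We have
$$\omega'(\xi'_i,\xi'_k)=\pm\pi^*\big(\eta_i(\xi_{\eta_k})\big),$$
since this holds over $X^{reg}$. By Step 1 the left hand side vanishes on $Z'$. So $\eta_i(\xi_{\eta_k})$ vanishes at $z$, which says that $T_zZ$ is isotropic.
\end{proof}

\subsection{Reduction modulo $p$}
All the objects above are defined over a finite localization $A$ of the ring of integers of a number field. We may localize $A$ further whenever necessary. For $p\gg0$ we reduce them to $\F:=\overline{\F}_p$. The dimension bounds, the description of $X^\circ$, and (\ref{eq:J}) remain valid over $\F$.

\begin{Prop}\label{Prop:pB}
For $p\gg0$, the divisorial sheaf $\Ocal(pB)$ on $X_\F$ is maximal Cohen-Macaulay and has no higher cohomology. Moreover, $f_1,\ldots,f_n$ is a regular sequence on $\Gamma(X_\F,\Ocal(pB))$.
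\end{Prop}
\begin{proof}
We first work over $\C$. By the basepoint-free theorem \cite[Theorem 3.24]{KM}, there are $\ell>0$ and a birational morphism $\sigma:X\to\bar X$ of projective $Y$-schemes such that $\Ocal(\ell B)$ is the pullback of an ample line bundle. For $0\leqslant a<\ell$, the sheaf $\Ocal(aB)$ is Cohen-Macaulay by \cite[Corollary 5.25]{KM}. Also $R^i\sigma_*\Ocal(aB)=0$ for $i>0$, by Kawamata--Viehweg vanishing \cite[Section 1-2]{KMM}.

These statements involve finitely many sheaves. So we may assume that the sheaves are flat over $A$ with Cohen-Macaulay fibers, and that the ampleness and the vanishing hold over $A$. Serre vanishing on $\bar X_A$ now gives a number $q_0$ with $H^i(X_A,\Ocal(qB))=0$ for all $i>0$ and $q\geqslant q_0$. By flatness the same holds over every $\F$. This proves the first assertion for $p\geqslant q_0$.

By Lemma \ref{Lem:fiber} and the Cohen-Macaulay property, the Koszul complex of $f_1,\ldots,f_n$ on $\Ocal(pB)$ is a left resolution of a sheaf. So it has no hypercohomology in negative degrees. Its terms have no higher cohomology, so this hypercohomology is computed by the Koszul complex of $\Gamma(X_\F,\Ocal(pB))$. The second assertion follows.
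\end{proof}

\subsection{Procesi sheaves}
As $\F$ is perfect, we identify all Frobenius twists with the original schemes. Then $\Fr$ is the absolute Frobenius morphism of $X_\F$. Write $\F[Y]^\wedge$ for the completion of $\F[Y]$ at the origin and $X_\F^\wedge$ for the base change of $X_\F$ to this ring.

We use the following result of Losev \cite[Section 4]{Lo}; see also the account in \cite[Sections 2.2, 3.1]{BL}. It holds for any $\Q$-factorial terminalization of a quotient of a symplectic vector space by a finite group. The group $\F^\times$ acts on $X_\F\times\mathbb{A}^1$ through the contracting action on $X_\F$ and with a positive weight on the coordinate $\hbar$ of $\mathbb{A}^1$.

\begin{Prop}\label{Prop:Losev}
For $p\gg0$, there exist a maximal Cohen-Macaulay sheaf $\Pro$ on $X_\F$ and an $\F^\times$-equivariant coherent sheaf $\Dcal_\hbar$ on $X_\F\times\mathbb{A}^1$, flat over $\mathbb{A}^1$, with the following properties.
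\begin{itemize}
\item[(i)] $\End(\Pro)\cong\F[V]\#W$ as $\F[Y]$-algebras.
\item[(ii)] The fiber $\Dcal_0$ at $\hbar=0$ is $\Fr_*\Ocal_{X_\F}$.
\item[(iii)] Over $X_\F^\wedge$, the sheaf $\mathcal{E}nd(\Pro)$ is a direct summand of a finite sum of copies of the fiber $\Dcal_1$ at $\hbar=1$.
\end{itemize}
\end{Prop}

Here $\Dcal_1$ is the Frobenius pushforward of a filtered quantization whose global sections are the $W$-invariants in the Weyl algebra of $V$, and $\Dcal_\hbar$ is its Rees sheaf. Property (iii) comes from the Morita equivalence between $\Dcal_1$ and $\mathcal{E}nd(\Pro)$ over $X^\wedge_\F$.

The sheaf $\Pro$ is not unique. By the next lemma, any choice will do.

\begin{Lem}\label{Lem:summand}
The sheaf $\mathcal{E}nd(\Pro)$ has a direct summand $\mathcal{N}$ whose restriction to $X^\circ_\F$ is $\nu_*\Ocal_{\tilde V}$.
\end{Lem}
\begin{proof}
By (i), the generic fiber of $\Pro$ is the simple $\F(V)\#W$-module $\F(V)$. The morphism $\tilde V\to V\times X^\circ$ is a closed embedding. Indeed, \'etale locally on $Y^\circ$ this reduces to the embedding of the blow-up of $\mathbb{A}^2$ at $0$ into $\mathbb{A}^2\times T^*\mathbb{P}^1$. Since $\Pro$ is torsion free, the action of $\Ocal_{X^\circ}\otimes\F[V]$ on it factors through the quotient $\nu_*\Ocal_{\tilde V}$. So $\Pro|_{X^\circ}=\nu_*\mathcal{M}$ for a $W$-equivariant maximal Cohen-Macaulay sheaf $\mathcal{M}$ of rank $1$. As $\tilde V$ is smooth, $\mathcal{M}$ is a line bundle.

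A reflection $s$ acts on the fibers of $\mathcal{M}$ along its fixed locus $E_s$ by a sign, which depends only on the conjugacy class of $s$. These signs are the values of a character $\chi$ of $W$, namely the character of the product of the $\alpha_s$ with sign $-1$, see \cite{St}. All stabilizers act trivially on the fibers of $\mathcal{M}\otimes\chi$. Hence $\mathcal{M}\cong\nu^*(e_\chi\Pro|_{X^\circ})$, where $e_\chi\in\F W$ is the idempotent of $\chi$. By the projection formula, we can take $\mathcal{N}:=\mathcal{H}om(e_\chi\Pro,\Pro)$.
\end{proof}

\section{Proofs of the main theorems}\label{S_proofs}
We prove the freeness statement first and then turn to the negative results.

\subsection{Proof of Theorem \ref{Thm:sympl}}
Let $p\gg0$, and write $L$ for the line bundle $\Ocal(B)$ on $X_\F^{reg}$. We use $\iota$ both for the inclusion of $X_\F^{reg}$ into $X_\F$ and for its product with $\mathbb{A}^1$. The action of $\F^\times$ is contracting and $\rho$ is proper. Therefore
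\begin{itemize}
\item[($*$)] every nonempty closed $\F^\times$-stable subset of $X_\F\times\mathbb{A}^1$ meets $\{\hbar=0\}$.
\end{itemize}

{\it Step 1}. The sheaf $\Dcal_0$ is maximal Cohen-Macaulay. By flatness and ($*$), so is $\Dcal_\hbar$. Thus $\mathcal{G}:=\Dcal_\hbar\otimes L$ is an equivariant vector bundle on $X_\F^{reg}\times\mathbb{A}^1$. By the projection formula,
\begin{equation}\label{eq:special}
\mathcal{G}/\hbar\mathcal{G}\cong\Fr_*(L^{\otimes p}).
\end{equation}
We claim that $H^1(X_\F^{reg}\times\mathbb{A}^1,\mathcal{G})=0$.

The singular locus has codimension at least $3$. So $\iota_*\mathcal{G}$ and $R^1\iota_*\mathcal{G}$ are coherent, by Grothendieck's finiteness theorem \cite[Expos\'e VIII]{SGA}. For the same reason, and because $\Ocal(pB)$ is Cohen-Macaulay, we have $R^1\iota_*(L^{\otimes p})=0$. By (\ref{eq:special}), $\hbar$ acts surjectively on $R^1\iota_*\mathcal{G}$. The support of this sheaf therefore misses $\{\hbar=0\}$, and $R^1\iota_*\mathcal{G}=0$ by ($*$).

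It follows that $\iota_*\mathcal{G}/\hbar\,\iota_*\mathcal{G}\cong\Fr_*\Ocal(pB)$. This sheaf has no higher cohomology by Proposition \ref{Prop:pB}. So $\hbar$ acts surjectively on the finitely generated graded $\F[Y][\hbar]$-module $H^1(\iota_*\mathcal{G})$, which must be zero. The Leray spectral sequence gives the claim.

{\it Step 2}. Put $M:=\Gamma(\mathcal{G})$, a finitely generated graded $\F[Y][\hbar]$-module. By Step 1,
$$M/\hbar M=\Gamma(X_\F,\Fr_*\Ocal(pB)),\qquad M/(\hbar-1)M=\Gamma(X_\F^{reg},\Dcal_1\otimes L).$$
The first of these modules is $\Gamma(X_\F,\Ocal(pB))$ with $f_i$ acting as $f_i^p$. By Proposition \ref{Prop:pB}, the sequence $\hbar,f_1,\ldots,f_n$ is regular on $M$. Hence $M$ is free over $\F[\hbar,f_1,\ldots,f_n]$. In particular, $M_1:=M/(\hbar-1)M$ is free over $\F[f_1,\ldots,f_n]$.

{\it Step 3}. The sheaf $\mathcal{N}$ of Lemma \ref{Lem:summand} is locally free on $X_\F^{reg}$, and the complement of $X_\F^\circ$ has codimension at least $2$. So (\ref{eq:J}) gives
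$$J^{(m)}_\F\cong\Gamma(X_\F^{reg},\mathcal{N}\otimes L).$$
Taking sections commutes with the flat base change $\F[Y]\to\F[Y]^\wedge$. By (iii) of Proposition \ref{Prop:Losev}, the completion of $J^{(m)}_\F$ is a direct summand of a finite sum of copies of the completion of $M_1$. By Step 2, the higher Koszul homology of $f_1,\ldots,f_n$ on $J^{(m)}_\F$ vanishes after completion at the origin. These homology modules are finitely generated and graded, so they are zero.

{\it Step 4}. By generic freeness, we may localize $A$ so that the formation of $J^{(m)}_A$ and of its Koszul homology commutes with base change, and this homology is free over $A$. Then Step 3 shows that $f_1,\ldots,f_n$ is a regular sequence on $J^{(m)}$ over $\C$. The ideal these elements generate in $\C[V]$ has the same radical as the ideal generated by the coordinates $x_1,\ldots,x_n$ on $\h$. So the higher Koszul homology of $x_1,\ldots,x_n$ on $J^{(m)}$ vanishes too. For a nonnegatively graded $\C[\h]$-module, this means that it is free. \qed

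\subsection{Monomial arrangements}
Let $z_1,\ldots,z_n$ be coordinates on $\h$. The arrangement of $G(r,r,n)$ consists of the hyperplanes $H_{ik}^\zeta=\{z_i=\zeta z_k\}$ with $i<k$ and $\zeta^r=1$. The arrangement of $G(r,1,n)$ also contains the hyperplanes $H_i=\{z_i=0\}$. Put
$$v_i:=(x_i,y_i),\qquad [ik]:=x_iy_k-x_ky_i.$$
The bracket $[ik]$ lies in $\p_H$ for $H=H_{ik}^\zeta$, $H_i$ and $H_k$. The {\it multidegree} of a monomial is the list of its degrees in $v_1,\ldots,v_n$.

\begin{Prop}\label{Prop:monomial}
Let $r\geqslant3$. The module $I^{(m)}_j$ is not free in the following cases:
\begin{itemize}
\item[(a)] $G(r,r,3)$, with $m=1$ and $j=2$;
\item[(b)] $G(r,1,4)$, with $m=1$ and $j=5$;
\item[(c)] $G(r,1,3)$, with $m=2$ and $j=5$.
\end{itemize}
\end{Prop}
\begin{proof}
Define $g,g'\in S_j$ by the table below, where $d$ is the multidegree of $g$.
$$\begin{array}{c|c|c|c}
 & g & g' & d\\ \hline
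\text{(a)} & [23]^2 & [13][23] & (0,2,2)\\
\text{(b)} & [13][23][24]^2[34] & [13][14][23][24][34] & (1,3,3,3)\\
\text{(c)} & [12][13][23]^3 & [12][13]^2[23]^2 & (2,4,4)
\end{array}$$
Call the hyperplanes $H_{12}^\zeta$ {\it special}. Set $f_H:=g$ if $H$ is special and $f_H:=0$ otherwise.

{\it Step 1}. We check that this family is compatible. The polynomial $g'$ lies in $\p_H^m$ for every non-special $H$. It is obtained from $g$ by replacing one factor $[2n]$ with $[1n]$, and both polynomials are divisible by $[12]^{m-1}$. So $g'\equiv\zeta g\bmod\p_H^m$ for $H=H_{12}^\zeta$.

Let $U$ be a flat of codimension $2$. If no special hyperplane contains $U$, take $f_U=0$. If $H_{12}^\zeta$ is the only one, take $f_U=\zeta^{-1}g'$. Otherwise $U=\{z_1=z_2=0\}$, and we take $f_U=g$. Non-special hyperplanes through this flat occur only in cases (b) and (c). They are $H_1$ and $H_2$, and $g\in\p_{H_1}^m\cap\p_{H_2}^m$.

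{\it Step 2}. Suppose that $I^{(m)}_j$ is free. Proposition \ref{Prop:glue} gives a polynomial $f$ with
$$f-g\in\bigcap_{H\text{ special}}\p_H^m,\qquad f\in\bigcap_{H\text{ non-special}}\p_H^m.$$
Both ideals are homogeneous and stable under the diagonal matrices whose entries are $r$th roots of unity. So we may assume that $f$ has the same degree as $g$ and transforms by the same character.

Let $e$ be the multidegree of a monomial in $f$. Then $e_i\equiv d_i\bmod r$. We have $e_i\geqslant0$ in case (a), and $e_i\geqslant m$ in cases (b) and (c). In all cases $e_i\geqslant d_i-2$. Since $r\geqslant 3$, we get $e_i\geqslant d_i$. Comparing total degrees gives $e=d$.

{\it Step 3}. For $k\geqslant3$, the polynomial $f$ vanishes to order at least $m$ along $\{v_1=v_k\}$. By Step 2 it is homogeneous in $v_1$. So it vanishes to order at least $m$ along the whole irreducible quadric $\{[1k]=0\}$, and is divisible by $[1k]^m$. In the same way it is divisible by $[12]^{m-1}$. The product of these factors has degree $m(n-1)-1=d_1+1$ in $v_1$. Hence $f=0$.

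So $g$ vanishes to order at least $m$ along $\{v_1=v_2\}$. But its order there is $m-1$, a contradiction.
\end{proof}

\subsection{Arrangements of rank three}
The exceptional groups of rank $3$ are excluded by counting.

\begin{Prop}\label{Prop:count}
Let $n=3$, and suppose that every line through the origin lies in at most $k$ hyperplanes of $\A$. If $I_{k-1}$ is free, then $|\A|\leqslant k(k+1)/2$.
\end{Prop}
\begin{proof}
Consider the quadratic map $\xi:\h\oplus\h\to\h^*$ given by $\xi(x,y)=\det(x,y,\bullet)$. On $H\oplus H$ we have $\xi=u_H\alpha_H$, where $u_H$ is a nonzero skew-symmetric bilinear form on $H$.

Take arbitrary numbers $c_H$, and choose $f_H\in S_{k-1}$ that restricts to $c_Hu_H^{k-1}$ on $H\oplus H$. Any $k$ points of a projective plane impose independent conditions on forms of degree $k-1$. So for each flat $U$ of codimension $2$ there is such a form $F_U$ on $\h^*$ with $F_U(\alpha_H)=c_H$ for all $H\supset U$. The polynomials $F_U(\xi)$ show that the family is compatible.

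By Proposition \ref{Prop:glue}, the family extends to a polynomial $f$. The group $\operatorname{SL}_2$ acts on $\h\oplus\h=\h\otimes\C^2$, preserving each subspace $H\oplus H$ and each $u_H$. So we may assume that $f$ is invariant and has degree $2k-2$. By the first fundamental theorem of invariant theory, $f=F(\xi)$ for a form $F$ of degree $k-1$. Then $F(\alpha_H)=c_H$ for all $H$. Thus a space of dimension $k(k+1)/2$ surjects onto $\C^{\A}$.
\end{proof}

\begin{Cor}\label{Cor:nonreal}
Let $\A$ be an irreducible reflection arrangement of rank at least $3$ that is not Coxeter. If $\A$ is the arrangement of $G(r,1,3)$ or $G_{31}$, then $I^{(2)}$ is not free. In all other cases $I_j$ is not free for some $j\leqslant5$.
\end{Cor}
\begin{proof}
We use the Shephard--Todd classification and the tables of flats in \cite[Appendix C]{OT}. By (3) of Lemma \ref{Lem:basic}, we may replace the group by a parabolic subgroup.

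For $e<r$, the group $G(r,e,n)$ has the same arrangement as $G(r,1,n)$. For $r\leqslant2$ the arrangements of the infinite series are Coxeter. For $r\geqslant3$ they are covered by Proposition \ref{Prop:monomial}. Indeed, $G(r,r,3)$ is parabolic in $G(r,r,n)$, and $G(r,1,4)$ is parabolic in $G(r,1,n)$ when $n\geqslant4$.

The non-real exceptional groups of rank $3$ have the following data, where $k$ is the largest number of hyperplanes through a line.
$$\begin{array}{c|cccc}
 & G_{24} & G_{25} & G_{26} & G_{27}\\ \hline
|\A| & 21 & 12 & 21 & 45\\
k & 4 & 4 & 5 & 5
\end{array}$$
In each case $I_{k-1}$ is not free by Proposition \ref{Prop:count}.

The remaining groups are $G_{29}$, $G_{31}$, $G_{32}$, $G_{33}$ and $G_{34}$. They have parabolic subgroups $G(4,4,3)$, $G(4,2,3)$, $G_{25}$, $G(3,3,3)$ and $G(3,3,3)$, respectively. All of these were treated above.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
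Clearly (a) implies (b). By (2) of Lemma \ref{Lem:basic}, we may assume that $\A$ is irreducible. Then (b) implies (c) by Corollary \ref{Cor:nonreal}.

Assume (c). In rank at most $2$, (a) follows from (1) of Lemma \ref{Lem:basic}. For a Coxeter group, an invariant symmetric form identifies $\h^*$ with $\h$. This identifies $V^s$ with $H\oplus H$, where $H$ is the hyperplane of $s$. So $I^{(m)}=J^{(m)}$, and (a) follows from Theorem \ref{Thm:sympl}. \qed

\subsection{Proof of Theorem \ref{Thm:ordinary}}
The arrangement of type $H_3$ consists of the $15$ planes of symmetry of the icosahedron. Let $a_1,\ldots,a_6$ span the six axes through its vertices. Each axis lies in five of the planes, and each plane contains two of the axes. The irreducible quadric $q_i:=\det(x,y,a_i)$ lies in $\p_H$ whenever $a_i\in H$. So $q_1\cdots q_6$ is an element of $I^{(2)}$ of degree $12$. It suffices to prove that $I$ has no nonzero element of degree at most $6$. Then $I^2\neq I^{(2)}$, and $I^2$ is not free by (4) of Lemma \ref{Lem:basic}.

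Suppose that $f$ is such an element. Since $I$ is $\operatorname{GL}_2$-stable, we may assume that $f$ is bihomogeneous and invariant under the substitutions $y\mapsto y+cx$. These invariants are generated by the coordinates of $x$ and of $\xi=\det(x,y,\bullet)$. So $f=F(x,\xi)$, where $F$ has degree $b$ in $x$ and degree $j$ in $\xi$, with $b+2j\leqslant6$. There are three cases.

First, let $b+j\leqslant4$. Substitute $x=c_1a_i+c_2w$ and $y=c_3a_i+c_4w$, where $w$ lies in the plane orthogonal to $a_i$. Then $\xi$ is linear in $w$, so $f$ becomes a polynomial of degree at most $4$ in $w$. It vanishes on the five lines cut out by the planes through $a_i$, so it is zero. These substitutions cover the quadric $\{q_i=0\}$. Hence $f$ is divisible by $q_1\cdots q_6$, which is impossible.

Second, let $j=0$. Then $f\in R$ is divisible by $15$ distinct linear forms, which is again impossible.

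The only other case is $(b,j)=(4,1)$. Here $f=\det(x,y,\theta(x))$ for a vector field $\theta$ with coefficients of degree $4$. The condition $f\in I$ says that $\theta$ is tangent to every plane of $\A$. The module of such vector fields has a basis with coefficients of degrees $1,5,9$, the exponents of $H_3$, see \cite[Chapter 6]{OT}. So $\theta$ is a polynomial multiple of the Euler vector field, and $f=0$. This contradiction completes the proof. \qed

\section{Application to differential operators}\label{S_appl}
It remains to relate the ideal $I$ to Holm's modules.

\begin{Prop}\label{Prop:dual}
For every arrangement $\A$ and every $j$, we have $D^{(j)}(\A)\cong\Hom_R(I_j,R)$. In particular, $\A$ is $j$-free if and only if $I_j$ is free.
\end{Prop}
\begin{proof}
The formula $\langle\sum f_\beta\partial^\beta,g\rangle:=\sum f_\beta(x)\,\partial_y^\beta g$ defines a perfect $R$-bilinear pairing between the homogeneous operators of order $j$ and $S_j$. We claim that
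\begin{equation}\label{eq:dual}
D^{(j)}(\A)=\{\theta\mid\langle\theta,I_j\rangle\subset QR\}.
\end{equation}
An operator $\theta$ belongs to the left hand side exactly when $Q^{-1}\theta Q$ has polynomial coefficients. So both conditions can be checked at the generic point of each $H\in\A$.

Choose linear coordinates with $\alpha_H=x_1$. Then
$$x_1^{-1}\theta x_1=\theta+x_1^{-1}\sum_\beta\beta_1f_\beta\,\partial_1^{\beta_1-1}\partial_2^{\beta_2}\cdots\partial_n^{\beta_n}.$$
This operator is regular if and only if $x_1$ divides $f_\beta$ whenever $\beta_1>0$. At the generic point of $H$, the module $I_j$ is spanned by the $y^\beta$ with $\beta_1>0$ and the $x_1y^\beta$ with $\beta_1=0$. So the right hand side of (\ref{eq:dual}) imposes the same condition, and (\ref{eq:dual}) holds.

Since $QS_j\subset I_j$, every homomorphism $I_j\to QR$ extends uniquely to a homomorphism $S_j\to R$. So the right hand side of (\ref{eq:dual}) is $\Hom_R(I_j,QR)$. The last assertion follows because $I_j$ is reflexive.
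\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:diff}]
Combine Proposition \ref{Prop:dual} with Theorem \ref{Thm:main} for the first assertion, and with Corollary \ref{Cor:nonreal} for the second.
\end{proof}

\end{document}
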